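# The Exact Spectrum of Electric Kaluza–Klein Modes in Five-dimensional Supersymmetric QCD on $S^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which electrically charged Kaluza–Klein (KK) modes exist on the Coulomb branch of five-dimensional $SU(2)$ QCD on $S^1$, with $4\le N_f\le 7$ massless flavors at infinite coupling. A BPS state of electric charge $p$ and KK number $n\neq0$ exists if and only if $n/p$ lies outside an interval given explicitly by the Seiberg–Witten periods. The only exception comes from one $E_8$ singlet at $N_f=7$. Every KK mode of a quark or W boson keeps its five-dimensional multiplicity up to a single curve and disappears there. The same holds for all but finitely many modes of every other electric particle.

## 1 Introduction

On a circle, monopoles can carry KK momentum, so KK modes may decay non-perturbatively. Ohtake [1] studied this with string junctions for $N_f=5,6,7$ and found that the quark modes decay on nested curves, the lowest mode first. The result was checked numerically for $n\le4$ and in an approximate metric for larger $n$. More general webs were considered in [2], and the coupling dependence for $N_f=4$ in [3]. The junction method follows particular webs and imposes necessary conditions on them. It does not prove that a given charge is populated, or that no other state carries it.

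Since then, scattering diagrams have given an algorithmic description of the BPS spectrum of local $\mathbb P^2$ and local $\mathbb P^1\times\mathbb P^1$ [4, 5], and the Coulomb branches of the $E_n$ theories have been classified [6]. To our knowledge, the electric spectrum of the theories in [1] has not been determined.

We determine it here, for all electric charges and KK numbers at once. We use the dual description by D-branes on a del Pezzo surface. The standard identification of BPS states with stable branes, stated in section 2.2, is our only physical assumption. No numerical input is used.

In section 2 we introduce coordinates in which the curves of marginal stability are straight lines. In section 3 we derive the spectrum, the multiplicities and the quark decay products. These are collected as (A), (B) and (C) in section 3.3. In section 4 we treat the exceptional state.

## 2 Del Pezzo Construction of Five-dimensional SQCD

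Put $d=8-N_f\in\{1,2,3,4\}$. Let $Y$ be a generic del Pezzo surface of degree $d$, let $H=-K_Y$, and let $X$ be the total space of $K_Y$. The theory is realized by IIA strings on $X$ [7, 8]. A brane $E$ is a complex of coherent sheaves on $X$ supported set-theoretically on $Y$. Its electric charge, magnetic charge and KK number are
$$p=H\cdot c_1(E),\qquad q=\operatorname{rk}E,\qquad n=\chi(E).$$
We write $(p,q)_n$ as in [1]. The rest of $c_1$ is the flavor weight. In units where the circle has radius $R=1$, the central charge is
$$Z=pa-qa_D+n. \tag{1}$$

| State | Brane | Charges |
|---|---|---|
| quark mode | $\mathcal O_L(n-1)$, $L$ a line | $(1,0)_n$ |
| W boson mode | $\mathcal O_C(n-1)$, $C$ a conic | $(2,0)_n$ |
| monopole | $\mathcal O=\mathcal O_Y$ | $(0,1)_1$ |
| neutral mode | $\mathcal O_x$, $x$ a point | $(0,0)_1$ |

### 2.1 The moduli space

Define $\alpha\in(0,\frac12]$ by $d=4\sin^2\pi\alpha$, and let $f(y)={}_2F_1(\alpha,1-\alpha;1;y)$. For $\operatorname{Im}z>0$ the periods are [8, 9]
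$$a=\frac1{2\pi i}\int_0^z f(1/t)\frac{dt}{t},\qquad a_D=\frac{\sin\pi\alpha}{\pi}\int_0^z f(1-1/t)\frac{dt}{t}. \tag{2}$$
We continue them through the negative axis to $U=\mathbb C\setminus[0,\infty)$. The $E_{N_f+1}$ singularity is at $z=0$, where both periods vanish. The monopole is massless at $z=1$, where $a_D=1$. Elsewhere $da/dz\ne0$, and the coupling $\tau=da_D/da$ has $\operatorname{Im}\tau>0$. At infinity,
$$a=\frac{\log z}{2\pi i}+O(1),\qquad a_D=\frac{d}{8\pi^2}\log^2z+O(\log z).$$

On the upper edge of the positive axis, $a_D$ is real and increasing, so $\operatorname{Im}\tau>0$ gives $\operatorname{Im}a<0$. On the negative axis, $a$ is negative imaginary. There $a_D+\frac d2a$ is real, because $\operatorname{Im}f(y+i0)=\sin(\pi\alpha)f(1-y)$ for $y>1$.

Thus the harmonic functions $-\operatorname{Im}a$, $\operatorname{Im}a_D$ and $-\operatorname{Im}(a_D+\frac d2a)$ are non-negative on the real axis. By the Phragmén–Lindelöf principle they are positive in the upper half-plane. Schwarz reflection gives $\operatorname{Im}a<0$ on all of $U$.

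We can therefore define real coordinates $(\mu,w)$ by
$$a_D=\mu a+w. \tag{3}$$
Up to a linear change, these are the coordinates used for local $\mathbb P^2$ in [4]. The inequalities above give $-d/2<\mu<0$ in the upper half-plane. The reflection $z\to\bar z$ acts as $(\mu,w)\to(-d-\mu,w)$.

Differentiating (3) gives $a\,\mathrm d\mu+\mathrm dw=(\tau-\mu)\,\mathrm da$, so $z\mapsto(\mu,w)$ is a local diffeomorphism. Its boundary behavior is as follows.

- The upper and lower edges of the cut map to $\mu=0$ and $\mu=-d$, with $w=a_D(x+i0)>0$.
- As $z\to0$ we have $w\to0$, and as $z\to\infty$ we have $w\to\infty$.

Since $w$ has no critical point, it is positive on $U$. The map is then a proper local diffeomorphism to a simply connected region. We conclude that it is a diffeomorphism
$$U\cong\{-d<\mu<0,\ w>0\}. \tag{4}$$
The monopole point appears twice on the boundary, at $(0,1)$ and $(-d,1)$.

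### 2.2 BPS branes

We call a sheaf *torsion* if it has rank zero, and *torsion-free* if it is pure of dimension two. The slope of a torsion-free sheaf is $s=p/q$, and its *slopes* are those of its Harder–Narasimhan factors. A pure one-dimensional sheaf is called (semi)stable with respect to $n/p$. Semistable sheaves of either kind are $\mathcal O_Y$-modules: multiplication by the fiber coordinate is a map $G\to G(-H)$ that lowers the slope, so it vanishes.

A slope-stable sheaf $G$, with $v=n/q$, satisfies
$$v\le 1+\frac s2+\frac{s^2}{2d}, \tag{5}$$
$$v\le0\quad\text{if }-d\le s\le0\text{ and }G\ne\mathcal O,\mathcal O(-H), \tag{6}$$
$$v\le s\quad\text{if }0\le s\le d\text{ and }G\ne\mathcal O,\mathcal O(H). \tag{7}$$
Inequality (5) is Bogomolov's inequality combined with the Hodge index theorem.

For (6), a section of $G$ forces $G=\mathcal O$. If $H^2(G)=\operatorname{Hom}(G,\mathcal O(-H))^*\neq0$, then $G$ is an ideal sheaf of points twisted by $-H$, and $n\le0$ unless there are no points. In all other cases $n=-h^1\le0$. Applying (6) to $G(-H)$, whose Euler characteristic is $n-p$, gives (7).

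Let $\mathcal F_\mu$ consist of the torsion-free sheaves with slopes $\le\mu$. Let $\mathcal T_\mu$ consist of the sheaves whose torsion-free quotient has slopes $>\mu$. They define the abelian category, or heart,
$$\mathcal A_\mu=\langle\mathcal F_\mu[1],\mathcal T_\mu\rangle,$$
where brackets denote closure under extensions. From (1) and (3), $Z=(n-wq)+(p-\mu q)a$. By (4) and (6), $-Z$ maps every nonzero object of $\mathcal A_\mu$ to the upper half-plane or the negative real axis.

*We identify the BPS states at $z\in U$ with the objects of $\mathcal A_{\mu(z)}$ that are stable with respect to the phase of $-Z$.*

This is the usual form of $\Pi$-stability [10] in the region where the neutral mode $\mathcal O_x$ is stable; see [11, 4]. According to [1], that region contains $U$. Indeed, $\mathcal O_x$ is a simple object of $\mathcal A_\mu$.

For real $m$, put
$$\theta=n-mp-cq,\qquad c=w-m\mu. \tag{8}$$
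Then $Z=\theta+(p-\mu q)(a+m)$. Hence a brane $E$ with the phase of $a+m$ is semistable exactly when $\theta(E)=0$ and $\theta(A)\le0$ for every subobject $A$.

For any heart $\mathcal C$, let $\mathcal M(\mathcal C,\theta)$ be the abelian category defined by these two conditions. Its simple objects are the stable ones. For the charges $(p,0)_n$ we take $m=n/p$. The form $\theta$ is constant along the line $w=c+m\mu$, so walls are straight in these coordinates, as in [12].

### 2.3 Changing the heart

We use the following standard facts [13]. A torsion pair $(\mathcal T,\mathcal F)$ in a heart $\mathcal C$ defines the tilted heart $\mathcal C^\sharp=\langle\mathcal F[1],\mathcal T\rangle$. Every heart $\mathcal C'\subset\langle\mathcal C[1],\mathcal C\rangle$ is such a tilt, with $\mathcal F=\mathcal C\cap\mathcal C'[-1]$. In particular, two nested hearts are equal.

Suppose that $\theta<0$ on all nonzero objects of $\mathcal F$. A semistable object of $\mathcal C$ has no quotient in $\mathcal F$, and a semistable object of $\mathcal C^\sharp$ has no subobject in $\mathcal F[1]$. Both therefore lie in $\mathcal T$.

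Let $E\in\mathcal T$ and let $A$ be a subobject. In $\mathcal C$, replace $A$ by its $\mathcal T$-part. In $\mathcal C^\sharp$, enlarge $A$ by the $\mathcal F[1]$-part of $E/A$. Neither step decreases $\theta(A)$. So in either heart it suffices to test sequences with $A,E/A\in\mathcal T$, and these are the same in both. Thus
$$\mathcal M(\mathcal C,\theta)=\mathcal M(\mathcal C^\sharp,\theta)\quad\text{if }\theta<0\text{ on }\mathcal F\setminus\{0\}. \tag{9}$$
In particular, for $\mu<\mu'$,
$$\mathcal M(\mathcal A_\mu,\theta)=\mathcal M(\mathcal A_{\mu'},\theta)\quad\text{if }\theta<0\text{ on all stable sheaves of slope in }(\mu,\mu']. \tag{10}$$

As a first application we relate $n$ to $-n$. The duality $\mathbb D=R\mathcal Hom(\,\cdot\,,\mathcal O_X)[2]$ sends a sheaf $G$ on $Y$ to $G^\vee(-H)[1]$. It acts on charges by $(p,q)_n\to(p+dq,-q)_{-n}$.

By (6) and (10) we may move slightly along the line and take $\mu$ irrational. Evaluating $\mathbb D$ on points and on stable sheaves shows that $\mathbb D\mathcal A_\mu$ is generated by objects of $\mathcal A_{-d-\mu}$ and by objects $\mathcal O_x[-1]$. So $\mathcal A_{-d-\mu}$ is a tilt of $\mathbb D\mathcal A_\mu$, and its class $\mathcal F$ consists of extensions of the $\mathcal O_x[-1]$.

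The form $-\theta\circ\mathbb D$ is negative on these objects, and it is the form (8) for slope $-m$ at $\bar z$. By (9), the states $(p,0)_{-n}$ at $\bar z$ are the duals of the states $(p,0)_n$ at $z$.

## 3 Stability of electric Kaluza–Klein modes

Fix $p\ge1$, $n\geq1$ and $m=n/p$. The central charges of $(p,0)_n$ and the monopole align when $\theta(\mathcal O)=1-c$ vanishes. We define
$$C_m=\{w=1+m\mu\},\qquad S_m=\{w<1+m\mu\}. \tag{11}$$
Since $c>w>0$, we have $0<c<1$ in $S_m$, and $c>1$ outside $S_m\cup C_m$.

### 3.1 Inside the curve

On the surface $Y$, one finds empty chambers by comparing phases with $\mathcal O$ and $\mathcal O(-H)[1]$ and computing the Euler pairing with $\mathcal O$ [14, 15]. That argument is not available on $X$, where the pairing equals $p$ rather than $n$. Section 4 gives a counterexample to its conclusion. We instead follow the line $w=c+m\mu$ through the cut to the next sheet.

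**First we move to the cut.** Let $G\in\mathcal F_0$. A nonzero map $\mathcal O\to G$ is injective. Its image is saturated, because the saturation has rank one, contains $\mathcal O$ and has degree $\le0$. Hence $G/\mathcal O\in\mathcal F_0$. By induction on the rank,
$$\mathcal T_*=\langle\mathcal T_0,\mathcal O\rangle,\qquad \mathcal F_*=\{G\in\mathcal F_0:\operatorname{Hom}(\mathcal O,G)=0\}$$
form a torsion pair. Put $\mathcal B=\langle\mathcal F_*[1],\mathcal T_*\rangle$.

A nonzero $G\in\mathcal T_\mu\cap\mathcal F_*$ has slopes in $(\mu,0]$, so $H^2(G)=0$ and $H^0(G(-H))=0$. The second equality implies $H^0(G)=\operatorname{Hom}(\mathcal O,G)=0$. Thus $n(G)\le0$, and $\theta(G)\le-q(G)w<0$. By (9),
$$\mathcal M(\mathcal A_\mu,\theta)=\mathcal M(\mathcal B,\theta). \tag{12}$$
This step holds for every value of $c$.

**Second we cross the cut**, assuming $c<1$. The object $\mathcal O$ is spherical, so it defines an autoequivalence $T$ [16], with a triangle
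$$\operatorname{Hom}^\bullet(\mathcal O,E)\otimes\mathcal O\to E\to TE.$$
It satisfies $T\mathcal O=\mathcal O[-2]$ and $[TE]=[E]-p(E)[\mathcal O]$. We adapt the relation between twists and tilts from [17].

The object $P=\mathcal O[1]$ is simple in $\mathcal A_0$. To see this, take a subobject $A$ with quotient $B$. Then
$$0\to\mathcal H^{-1}A\to\mathcal O\to\mathcal H^{-1}B\to\mathcal H^0A\to0.$$
Since $\mathcal H^{-1}B$ is torsion-free, $\mathcal H^{-1}A$ is $\mathcal O$ or $0$. In both cases $\mathcal H^0A\in\mathcal F_0\cap\mathcal T_0=0$, so $A=P$ or $A=0$.

Let ${}^\perp P$ consist of the $M\in\mathcal A_0$ with $\operatorname{Hom}(M,P)=0$. Since $P$ is simple and rigid, $({}^\perp P,\langle P\rangle)$ is a torsion pair. Let $\mathcal A^\sharp=\langle P[1],{}^\perp P\rangle$ be the tilt. We claim that $T\mathcal A^\sharp=\mathcal B$.

Clearly $T(P[1])=\mathcal O\in\mathcal B$. For $M\in{}^\perp P$, Serre duality confines $\operatorname{Hom}^\bullet(P,M)$ to degrees $0,1,2$. The map $\operatorname{Hom}(P,M)\otimes P\to M$ is injective because $P$ is simple. So $TM$ is an extension of a sum of copies of $P[-1]=\mathcal O$ by an object $M_0\in\mathcal A_0$. Moreover,
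$$\operatorname{Hom}(P,M_0)=\operatorname{Hom}(P,TM)=\operatorname{Hom}(P[2],M)=0.$$
This says that $\mathcal H^{-1}M_0\in\mathcal F_*$, so $M_0\in\mathcal B$. Hence $T\mathcal A^\sharp\subset\mathcal B$, and the two hearts are equal.

Now put
$$\theta'=\theta\circ T=n-(m+1-c)p-cq.$$
Since $\theta'(P)=c-1<0$, equations (9) and (12) give an equivalence
$$T^{-1}:\ \mathcal M(\mathcal A_\mu,\theta)\xrightarrow{\ \sim\ }\mathcal M(\mathcal A_0,\theta'). \tag{13}$$
A state $E$ with charges $(p,0)_n$ is sent to $E'$ with charges $(p,p)_{n+p}$.

**Third we follow the line on the new sheet.** By (7), a stable sheaf $G$ of slope $0<s<1$ has
$$\theta'(G)/q(G)\le-c(1-s)-ms<0.$$
By (10), $\mathcal H^{-1}E'$ has slopes $\le0$ and $\mathcal H^0E'$ has slopes $\ge1$.

Both cohomology sheaves then contribute non-negatively to $p(E')-q(E')=0$, and $\mathcal H^{-1}E'$ contributes at least its rank. So $E'$ is a sheaf, its torsion has finite length, and its torsion-free quotient is semistable of slope one. A finite-length subsheaf would have $\theta'>0$, so there is no torsion. Finally,
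$$\chi(E'(-H))=n>0. \tag{14}$$

For $d\ge2$, equation (14) contradicts (7). So no such state exists.

For $d=1$, the only stable factor of $E'$ that can contribute positively to (14) is $\mathcal O(H)$, which contributes $1$. Hence $n\le p$, with equality only for $E'=\mathcal O(H)^{\oplus p}$. On the other hand, (14) and $H^2(E'(-H))=0$ give a subobject $\mathcal O(H)\subset E'$. Then $\theta'(\mathcal O(H))=1-m\le0$, so $n\geq p$.

We conclude that **$S_m$ contains no semistable brane with charges $(p,0)_n$, for any flavor weight, unless $d=1$ and $n=p$.** In that case the only candidate is $T(\mathcal O(H))^{\oplus p}$.

### 3.2 Outside the curve

Now let $c>1$. By (5)–(7), $\theta<0$ on every stable sheaf whose slope lies in an interval $(s_-,s_+)$ containing $\mu$ and $0$, where
$$s_-=-\min\Big(d,\frac cm\Big),\qquad s_+\ge\min\Big(d,\frac c{1-m}\Big),\qquad s_+>d(2m-1). \tag{15}$$
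Here $c/(1-m)$ is read as $\infty$ if $m\ge1$. The last inequality holds because the parabola (5) lies below the line $v=c+ms$ at both $s=0$ and $s=d(2m-1)$.

This interval is longer than $d$:
$$s_+-s_->d. \tag{16}$$
This is clear if either minimum in (15) equals $d$. Otherwise the length is at least $c/m+c/(1-m)\ge4c>d$.

Fix the class $\beta=c_1$ of the state. An *obstruction* is a pair $(G,N)$ of torsion-free sheaves of the same positive rank with the following properties:

- $G$ has slopes $\ge s_+$, and $N$ has slopes $\le s_-$;
- $\theta(G)\ge0$ and $\theta(N)\ge0$;
- $\beta-c_1(G)+c_1(N)$ is effective or zero.

Obstructions arise in two ways.

**First**, let $F$ be a semistable one-dimensional sheaf. A subobject of $F$ in $\mathcal A_\mu$ is a sheaf $A\in\mathcal T_\mu$ with a map to $F$ whose kernel $N$ lies in $\mathcal F_\mu$. Suppose that $A$ has positive rank and $\theta(A)\ge0$.

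Discard the Harder–Narasimhan quotient of $A$ with slopes $<s_+$. Then divide by the part of the new kernel with slopes $>s_-$. Each nontrivial step strictly increases $\theta(A)$. The result still has positive rank, since otherwise it would be a subsheaf of $F$ with $\theta>0$.

The torsion of the resulting $A$ and its image are both subsheaves of $F$, so they have $\theta\le0$. Therefore $(A/A_{\rm tors},N)$ is an obstruction.

**Second**, let $E$ be a semistable brane with charges $(p,0)_n$. If $E$ is a sheaf, it is a semistable one-dimensional sheaf, because its subsheaves are subobjects. If it is not, then (10) shows that the torsion-free quotient of $\mathcal H^0E$, together with $\mathcal H^{-1}E$, is an obstruction.

So in the absence of obstructions, the (semi)stable branes are exactly the (semi)stable one-dimensional sheaves, as at large volume. An obstruction requires
$$p\ge p(G)-p(N)\ge s_++1>d(2m-1)+1.$$
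There is therefore none when
$$2dn\ge p(p+d-1). \tag{17}$$
This is a bound on the largest wall, of the type studied in [18, 13].

Condition (17) covers $p=1$ for all $n\ge1$, and $p=2$ for all $n\ge2$. For $p=2$ and $n=1$, an obstruction has $p(G)=1$ and $p(N)=-1$. Then (15) forces $d=1$ and rank one. The conditions $\theta\geq0$, with (6) and (7), give $G=\mathcal O(H)$ and $N=\mathcal O(-H)$, so $\beta=2H$. In particular, a conic class has no obstruction.

For $d=1$ the bound (17) is optimal. Take $p\geq2$ and $p(p-1)/2\le n<p^2/2$. On a smooth curve in $|pH|$, let $F$ be the restriction of $\mathcal O((p-1)H)$, twisted by $n-p(p-1)/2$ points. Its subobject $\mathcal O((p-1)H)$ has
$$\theta=1-c+(p-1)(p/2-m),$$
which is positive just outside $C_m$.

**Third**, we show that every charge is populated outside $C_m$, even when (17) fails. Suppose that the semistable sheaf $F$ is annihilated by a nonzero section $\sigma\in H^0(Y,H)$. Suppose also that it gives an obstruction $(G,N)$ as in the first case.

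Multiplication by $\sigma$ maps $A(-H)$ into $N$ and induces an injection $G(-H)\to N$. This implies $s_+-d\le s_-$, contradicting (16). Hence $F$ is a semistable brane everywhere outside $C_m$, and it is stable there if it is stable as a sheaf. Letting $c\to1$ at fixed $\mu$ shows that it is still semistable on $C_m$.

It remains to construct such an $F$ for every $(p,n)$. We use the standard construction of sheaves on cycles of rational curves [19]. The surface $Y$ contains an anticanonical cycle of $d$ rational curves of degree one; for $d=1$ this is a nodal curve. In a cyclic étale cover with more than $p$ components, choose a chain $\Gamma_1\cup\dots\cup\Gamma_p$. Choose a line bundle $\mathcal L$ on the chain with
$$\chi(\mathcal L|_{\Gamma_1\cup\dots\cup\Gamma_j})=\lceil jm\rceil,\qquad j=1,\dots,p.$$
For $i>1$, its restriction to $\Gamma_i\cup\dots\cup\Gamma_j$ has
$$\chi=\lceil jm\rceil-\lceil(i-1)m\rceil+1>(j-i+1)m.$$
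Pure quotients of $\mathcal L$ are restrictions to subcurves, so $\mathcal L$ is semistable.

Its direct image $F$ has charges $(p,0)_n$. It is semistable, because its pullback is a sum of translates of $\mathcal L$. If $\gcd(p,n)=1$, it is stable.

### 3.3 The spectrum and the decays

The zero modes need a separate, short argument. Let $F$ be a semistable one-dimensional sheaf with $n=0$ and $H^0(F)=0$, such as $\mathcal O_L(-1)^{\oplus p}$ or $\mathcal O_C(-1)$. A subobject $A$ of positive rank has $H^0(A)=0$, since the kernel has negative slopes. It also has $H^2(A)=0$. Thus $\theta(A)=n(A)-wq(A)<0$, and $F$ is semistable on all of $U$.

For negative $m$, let $C_m$ and $S_m$ be the mirror images of $C_{-m}$ and $S_{-m}$. For $m\neq0$, the condition $z\in S_m$ reads $m_-(z)<m<m_+(z)$, where
$$m_+(z)=\frac{1-w}{-\mu}=-\frac{\operatorname{Im}\,[a(1-\bar a_D)]}{\operatorname{Im}a_D},\qquad m_-(z)=-m_+(\bar z). \tag{18}$$
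This interval is nonempty exactly when $w<1$. Combining the results above with the state constructed in section 4, we obtain the following.

**(A) Spectrum.** *Let $z\in U$ and $p\ge1$. A semistable brane with charges $(p,0)_n$ exists if and only if one of the following holds:*

1. *$n=0$;*
2. *$n/p\notin(m_-(z),m_+(z))$;*
3. *$N_f=7$ and $n=\pm p$.*

*If $\gcd(p,n)=1$ and $z$ is not on $C_{n/p}$, it can be chosen stable.*

**(B) Multiplicities.** *If $2d|n|\ge p(p+d-1)$, then for each flavor weight the stable branes outside $S_{n/p}\cup C_{n/p}$ are exactly the large-volume ones. The same holds for all $n\ne0$ for quarks and W bosons. Inside $S_{n/p}$ all these states disappear, apart from the singlet of section 4.*

By (11), the curves $C_m$ with $m>0$ are disjoint and nested. This proves the ordering found in [1] for every $n$, and extends it to all electric particles. The first W mode decays on $C_{1/2}$, before any quark mode. The W mode with $n=2k$ decays together with the $k$-th quark mode.

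The shape of the curves follows from (4).

- If $m\ge1/d$, the curve $C_m$ joins $z=1$ to $z=0$. It stays in the upper half-plane exactly when $m\ge2/d$.
- If $0<m<1/d$, it winds around the origin and ends on the lower edge of the cut, at the point $x$ with $a_D(x+i0)=1-md$.

For $z=x+iy$ with $0<x<1$ and $y\to0^+$, equation (18) gives
$$m_+\simeq\frac{(1-a_D(x))\,|\operatorname{Im}a(x)|}{a_D'(x)\,y}.$$
The number of missing modes thus diverges as $1/y$.

Finally we find the decay products of $F=\mathcal O_L(n-1)$ on $C_n$, where $-1/n<\mu<0$. Let $M$ be the kernel of the evaluation map $\mathcal O^{\oplus n}\to F$. It has no cohomology.

A degree-zero subsheaf of $M$ would saturate to a trivial summand of $\mathcal O^{\oplus n}$ with finite-length quotient. That summand would map to zero in $F$, contradicting $H^0(M)=0$. So the slopes of $M$ are $\le-1/n$, and
$$0\to\mathcal O^{\oplus n}\to F\to M[1]\to0$$
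is exact in $\mathcal A_\mu$. All three terms have $\theta=0$ and are semistable.

By (12), the semistable objects lie in $\mathcal B$, where $p\ge0$. Consider one with $p=0$. Its $\mathcal H^{-1}$ vanishes, since otherwise it would give a subobject with $\theta>0$. It is then an extension of copies of $\mathcal O$ and points, and $\theta=0$ excludes the points. So it is a sum of copies of $\mathcal O$, and $\mathcal O$ is stable.

The object $M[1]$ has $p=1$, so it can fail to be stable only by having $\mathcal O$ as a subobject or quotient. But $\operatorname{Hom}(M[1],\mathcal O)=0$. Also $\operatorname{Hom}(\mathcal O,M[1])=0$, because $H^1(M)=H^0(M(-H))=0$. Hence $M[1]$ is stable.

**(C) Decay.** *On $C_n$ the $n$-th quark mode decays into stable constituents as*
$$(1,0)_n\ \longrightarrow\ n\times(0,1)_1+(1,-n)_0 .$$

Monopoles carry away the entire KK number. The channel $(0,1)_1+(1,-1)_{n-1}$ of [1] is the first step of this decay. The alignment with $(1,-n)_0$ was noted in [2].

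## 4 Stability of a flavor singlet state

Let $d=1$, $m=1$ and $z\in S_1$. We show that the candidate left in section 3.1 exists. By (13), it suffices to prove that $\mathcal O(H)$ is stable in $\mathcal A_0$ for
$$\theta'=n-(2-c)p-cq.$$

A nonzero subobject $A$ is a torsion-free sheaf with positive slopes. Since $p\ge0$ on $\mathcal A_0$ and $p(\mathcal O(H))=1$, we have $p(A)=1$. Thus $A$ is slope-stable, with slope in $(0,1]$. If $A$ is a proper subobject, then $A\not\cong\mathcal O(H)$, and (7) gives $n(A)\le1$. Therefore
$$\theta'(A)\le1-(2-c)-c=-1.$$

So $\Sigma=T(\mathcal O(H))$ is stable throughout $S_1$. It has charges $(1,0)_1$ and $c_1=H$, so its flavor weight is zero. It is spherical, hence rigid, and gives one $E_8$-singlet hypermultiplet.

Outside $C_1$, the states $(1,0)_1$ are the sheaves on the 240 lines and on the anticanonical pencil. The latter are parametrized by a rational elliptic surface, whose Euler number is 12. The BPS index therefore drops from $252$ to $1$ across $C_1$, rather than to zero.

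This state was anticipated in [2, section 4] as an open string from $z=1$ that winds around the $E_8$ branes and crosses itself. The argument above proves its stability. Together with section 3.1, it shows that **$\Sigma$ and its mirror image are the only stable electric particles with nonzero KK number inside the gap (18), for any $4\le N_f\le7$.**

We have not treated magnetic charges, quark masses or finite coupling. When (17) fails, further walls can lie outside $C_m$. They change the multiplicities of individual flavor weights, which we have not computed, but they do not affect (A).
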